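\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
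\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cm}{\mathsf{m}}
\newcommand{\cn}{\mathsf{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\mathsf{t}}}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lead}{lt}

\title{Cluster structures on quantum Grassmannians and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jensen, King and Su attached a quantum seed to each cluster tilting object in the Grassmannian cluster category $\CM(A)$. For objects with rank one summands, they identified its quantum cluster algebra generically with the quantum Grassmannian. We strengthen this in two directions, working over $\ZZ[q^{\pm1/2}]$. First, we determine in all Lie types exactly which quantum partial flag varieties coincide with their standard quantum cluster algebras, and exactly which principal minors must be inverted for the others. This proves and sharpens a conjecture of Geiss, Leclerc and Schr\"oer. Second, we show that the quantum Grassmannian is the quantum upper cluster algebra of every cluster tilting object in $\CM(A)$, with no assumption of rank or reachability.

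\medskip
\noindent\emph{2020 Math. Subj. Class.} 13F60 (primary), 14M15, 16G50, 17B37, 20G42 (secondary).
\end{abstract}

\maketitle

\section{Introduction}

Coordinate rings of flag varieties were among the motivating examples for the cluster algebras of Fomin and Zelevinsky \cite{FZ}. Scott \cite{Sc} treated the Grassmannians $\Gr_{m,n}$. Geiss, Leclerc and Schr\"oer \cite{GLS08} then constructed a cluster algebra inside the multi-homogeneous coordinate ring of any simply-laced partial flag variety. They conjectured that the two algebras agree once the non-minuscule principal minors are inverted \cite[Conj.~10.4]{GLS08}, and proved this in types $A_n$ and $D_4$. Kadhem \cite{Ka1} obtained equality in all types after inverting all the principal minors, and Francone \cite{Fr} recovered the construction geometrically in terms of upper cluster algebras.

In the quantum setting of Berenstein and Zelevinsky \cite{BZ}, Grabowski and Launois \cite{GL} found a cluster structure on the quantum Grassmannian over a field. Jensen, King and Su \cite{JKS2} associated a compatible pair $(\sB(T),\sL(T))$ to every cluster tilting object $T$ in the category $\CM(A)$ of \cite{JKS1}. When $T$ has rank one summands, they showed that the resulting quantum cluster algebra becomes the quantum Grassmannian over $\CC(q^{1/2})$ \cite[Thm.~1.3]{JKS2}. The strongest subsequent result known to us is due to Jensen and Su \cite{JS}, who proved equality over $\CC[q^{\pm1/2}]$ for all partial flag varieties of type $A$.

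Our first main result settles the question in all types, over $\bA=\ZZ[q^{\pm1/2}]$. Let $\sJ$ be a set of vertices of a Dynkin diagram $\sI$, and let $R_\sJ$ be the quantum coordinate ring of the corresponding flag variety. It contains the principal minors $\Delta_j$, for $j\in\sJ$. Quantising the seeds of \cite{GLS08} gives a cluster algebra $C_q(\sJ)$ and an upper cluster algebra $\cU_q(\sJ)$, in which frozen variables are not inverted. We call a vertex $j$ \emph{admissible} if, in its connected component and with Bourbaki's numbering,
\begin{equation}\label{eq:adm}
\varpi_j\text{ is minuscule,}\quad\text{or}\quad j=1\text{ in type }B_n,\quad\text{or}\quad j=3\text{ in type }C_3.
\end{equation}
Here $C_2$ is regarded as $B_2$.

\begin{theorem}[Theorems~\ref{thm:upper} and~\ref{thm:flag}]\label{thm:A}
For any $\sJ\subseteq\sI$, the following hold over $\bA$.
\begin{enumerate}
\item $R_\sJ=\cU_q(\sJ)$.
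\item $R_\sJ=C_q(\sJ)$ if and only if every $j\in\sJ$ is admissible.
\item More generally, let $\sS\subseteq\sJ$. Then $R_\sJ$ and $C_q(\sJ)$ agree after inverting the $\Delta_s$, for $s\in\sS$, if and only if every $j\in\sJ\setminus\sS$ is admissible in the diagram $\sI\setminus\sS$.
\end{enumerate}
The criteria in (2) and (3) also hold over $\CC(q^{1/2})$ and for the classical algebras.
\end{theorem}

A minuscule vertex stays minuscule in any subdiagram, so (3) contains the conjecture of Geiss--Leclerc--Schr\"oer. Part (2) covers, for instance, all quadrics and spinor varieties, the Cayley plane and the Freudenthal variety. It also shows that the expectation recorded in \cite[\S4]{Ka2}, that no localisation is needed, is false for these cluster structures.

The lifting of seeds behind (1) follows \cite{GLS08,GL,Fr,JS}; see \cite{QY,OQY} for analogous results on the group itself. For (2) and (3) there are two further ingredients. A theorem of Cao and Li \cite{CL} lets us move cluster variables from complete to partial flags. In the other direction, a Hamiltonian flow detects basis elements that cannot be cluster variables. These are relatives of Leclerc's imaginary vectors \cite{Le}, and of the type $D_4$ calculation in \cite{GLS08}.

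Our second main result removes the hypothesis on $T$ in \cite{JKS2}.

\begin{theorem}[Theorem~\ref{thm:anyT}]\label{thm:B}
For every cluster tilting object $T$ in $\CM(A)$, the quantum upper cluster algebra of $(\sB(T),\sL(T))$ is isomorphic over $\bA$ to the quantum Grassmannian. The cluster variables specialise to the cluster characters of the corresponding modules. The quantum cluster algebra is equal to the upper one if and only if $T$ is reachable.
\end{theorem}

Here \emph{reachable} means mutation equivalent to an object with rank one summands. All cluster tilting objects are conjectured to be reachable. We do not prove that conjecture, and Theorem~\ref{thm:B} does not depend on it.

The paper is arranged as follows. Sections~\ref{sec:qca} and~\ref{sec:flag} contain background on quantum cluster algebras and quantum flag varieties. In Section~\ref{sec:lift} we lift seeds from the open cell. In Section~\ref{sec:fund} we decide which fundamental representations are spanned by cluster variables, and in Section~\ref{sec:iso} we complete the proof of Theorem~\ref{thm:A}. Sections~\ref{sec:cm} and~\ref{sec:anyT} return to $\CM(A)$ and prove Theorem~\ref{thm:B}.

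\section{Quantum cluster algebras}\label{sec:qca}

We follow \cite{BZ}. A quantum seed $\Phi=(X,\sB,\sL)$ involves an $\cn\times\cm$ integer matrix $\sB$, with columns $b_k$, and a skew-symmetric integer matrix $\sL$. They are required to be \emph{compatible}, meaning that $\sB\tr\sL=(\mathsf{D}\;\,0)$ with $\mathsf D$ positive diagonal. In particular, $\sB$ is injective. The quantum torus $\cT(\Phi)$ has an $\bA$-basis $\{X^a:a\in\ZZ^\cn\}$, with $X^aX^{a'}=q^{a\tr\sL a'/2}X^{a+a'}$. The cluster consists of the $X_k=X^{e_k}$, and mutation at $k\leq\cm$ replaces $X_k$ by
\begin{equation}\label{eq:exch}
X_k^*=X^{-e_k+[-b_k]_+}+X^{-e_k+[b_k]_+}.
\end{equation}
The frozen variables $X_k$, for $k>\cm$, are counted as cluster variables.

Let $\cT^+(\Phi)$ be the span of the $X^a$ with $a_k\geq0$ for all $k>\cm$. The \emph{quantum cluster algebra} $C_q(\Phi)$ is the $\bA$-algebra generated by all cluster variables. By the Laurent phenomenon, it lies in the \emph{quantum upper cluster algebra}
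\[
\cU_q(\Phi)=\bigcap_{\Phi'}\cT^+(\Phi'),
\]
where $\Phi'$ runs over the mutation class of $\Phi$. By \emph{specialisation} we mean setting $q^{1/2}=1$ and extending scalars to $\CC$. We need the following version of Gauss's lemma (cf.~\cite{GLS20}).

\begin{lemma}\label{lem:sat}
If $f\in\cT(\Phi)$ and $cf\in\cU_q(\Phi)$ for some non-zero $c\in\bA$, then $f\in\cU_q(\Phi)$.
\end{lemma}

\begin{proof}
We may assume that $c$ is prime. Clearly $f\in\cT^+(\Phi)$, so by induction it suffices to show that $f\in\cT'=\cT(\mu_k\Phi)$. For large $s$ we have $fX_k^s\in\cT'$, so $(cf)X_k^s$ vanishes in the domain $\cT'/c\cT'$. Since $X_k$ is a sum of two distinct monomials of $\cT'$, it is non-zero in this domain. Hence $cf\in c\cT'$.
\end{proof}

\begin{theorem}\cite{CL}\label{thm:CL}
The following hold in any classical skew-symmetrisable cluster algebra.
\begin{enumerate}
\item Expand a cluster variable $x$ in a cluster containing $x_k$. If $x_k$ does not occur in the denominator, then $x$ and $x_k$ lie in a common cluster.
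\item If every two members of a set of cluster variables lie in a common cluster, then the whole set does.
\item The seeds containing a given set of cluster variables are connected by mutations that fix this set.
\end{enumerate}
\end{theorem}

\section{Quantum flag varieties}\label{sec:flag}

Let $G$ be a simply connected semisimple complex group, with Dynkin diagram $\sI$, Cartan matrix $(a_{ij})$, root system $\Sigma$ and Weyl group $W$. Fix an invariant form with $(\alpha_i,\alpha_i)\in2\ZZ_{>0}$, and write weights as $\lambda=\sum_i\lambda_i\varpi_i$. Our reference for quantum groups and canonical bases is \cite{Lu}.

Let $\mathbf U^-$ be the $\bA$-algebra generated by the divided powers $F_i^{(s)}$. Its graded dual $\cN$, with product dual to the twisted coproduct, is a domain which specialises to $\CC[N^-]$, for $N^-$ the lower unipotent subgroup. Write $|f|\in\sum_i\NN\alpha_i$ for the weight of a homogeneous $f\in\cN$. Let $\cB$ be the dual canonical basis of $\cN$, with the elements of weight $\beta$ rescaled by $q^{-(\beta,\beta)/4}$.

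The formula $\partial_if(u)=f(uF_i)$ defines a skew derivation:
\begin{equation}\label{eq:leib}
\partial_i(fg)=q^{-(\alpha_i,|g|)}\partial_i(f)\,g+f\,\partial_i(g).
\end{equation}
For $f\neq0$, let $\eps_i(f)$ be the largest $s$ with $\partial_i^sf\neq0$. Then $\eps_i(fg)=\eps_i(f)+\eps_i(g)$, and only scalars have all $\eps_i$ equal to zero. Classically, $\eps_i(f)$ is the degree in $t$ of $f(n\exp tF_i)$. The submodule defined by $\eps_i\leq s$ and its classical analogue are spanned by the same subset of $\cB$ \cite[Ch.~14]{Lu}. Thus specialisation preserves $\eps_i$ on $\cB$.

Let $V(\lambda)=\mathbf U^-v_\lambda$ be the Weyl module and $R(\lambda)$ its $\bA$-dual.

\begin{definition}
The \emph{quantum flag variety} of type $\sJ\subseteq\sI$ has coordinate ring $R_\sJ=\bigoplus_\lambda R(\lambda)$, where $\lambda\in\sum_{j\in\sJ}\NN\varpi_j$. The product is dual to the maps $V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$.
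\end{definition}

These maps are split injections over $\bA$, by \cite[27.1.7, 27.3]{Lu}, so
\begin{equation}\label{eq:gen}
R(\lambda)R(\mu)=R(\lambda+\mu).
\end{equation}
Let $\Delta_j=v_{\varpi_j}^*$ and $\Delta^\lambda=\prod_j\Delta_j^{\lambda_j}$. We use the coproduct $F_i\mapsto F_i\otimes1+K_i\otimes F_i$. Pulling back along $\mathbf U^-\to V(\lambda)$ then embeds $R_\sJ$ in the skew Laurent ring $\cN[\Delta_j^{\pm1}:j\in\sJ]$, where $\Delta^\lambda f=q^{(\lambda,|f|)}f\Delta^\lambda$. The standard presentation of $V(\lambda)$ gives
\begin{equation}\label{eq:R}
R(\lambda)=\{f\Delta^\lambda:\eps_i(f)\leq\lambda_i\text{ for all }i\in\sI\}.
\end{equation}
We write $\cB(\lambda)$ for the set of elements of $\cB$ satisfying these inequalities.

For $\gamma,\delta\in W\lambda$, the \emph{minor} $D(\gamma,\delta)\in\cN$ is the matrix coefficient $u\mapsto v_\gamma^*(uv_\delta)$ between extremal vectors, rescaled in the same way as $\cB$. Given a reduced word $\mathbf i=(i_1,\dots,i_\ell)$ for $w\in W$, put $w_{\leq k}=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{\leq k-1}\alpha_{i_k}$. For $a\leq b$ with $i_a=i_b=i$, put
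\[
D[a,b]=D(-w_{\leq a-1}\varpi_i,\,-w_{\leq b}\varpi_i).
\]
The \emph{root vector} $D[k,k]$ has weight $\beta_k$. We collect the known results, transported by the anti-automorphism of $\mathbf U^-$ which fixes the $F_i$.

\begin{theorem}\label{thm:cell}
\leavevmode
\begin{enumerate}
\item \cite{Ki} The ordered monomials in the root vectors form an $\bA$-basis of a subalgebra $\cN(w)$. It depends only on $w$ and is spanned by a subset of $\cB$. Also $\cN(w_0)=\cN$.
\item \cite{GLS13,KKKO,GY} The minors $X_k=D(-\varpi_{i_k},-w_{\leq k}\varpi_{i_k})$ form the cluster of a quantum seed $\Phi_{\mathbf i}$, with $C_q(\Phi_{\mathbf i})=\cU_q(\Phi_{\mathbf i})=\cN(w)$. Every $D[a,b]$ is a cluster variable.
\item \cite{KKKO,Q1,Mc} Every cluster variable belongs to $\cB$.
\item \cite{SW} The classical seeds given by different reduced words for $w$ are mutation equivalent.
\end{enumerate}
\end{theorem}

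The exchange matrix is that of \cite{BFZ}, up to sign. Let $k^-$ and $k^+$ be the previous and next positions of the letter $i_k$, with $x_{k^-}=1$ or $k^+=\infty$ if there is none. Then $k$ is mutable when $k^+\leq\ell$, and its classical exchange relation is
\begin{equation}\label{eq:BFZ}
x_kx_k^*=x_{k^-}\prod_{k<l<k^+<l^+}x_l^{-a_{i_li_k}}+x_{k^+}\prod_{l<k<l^+<k^+}x_l^{-a_{i_li_k}}.
\end{equation}
By (3), a quantum cluster variable is determined by its specialisation. Hence, by (4), the quantum seeds of $\cN(w)$, and its set $\cX(w)$ of cluster variables, do not depend on $\mathbf i$. We put $\cX=\cX(w_0)$.

For $\sK\subseteq\sI$, let $w_0^\sK$ be the longest element of the corresponding parabolic subgroup. Then $\cN_\sK=\cN(w_0^\sK)$ is the sum of the weight spaces supported on $\sK$. With its basis and cluster structure, it is the algebra $\cN$ of the diagram $\sK$.

Now let $w_\sJ=w_0^{\sI\setminus\sJ}w_0$. Its roots $\beta_k$ are the positive roots whose support meets $\sJ$, and
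\begin{equation}\label{eq:ker}
\cN(w_\sJ)=\bigcap_{i\notin\sJ}\ker\partial_i.
\end{equation}
Indeed, for $i\notin\sJ$ the root $w_{\leq k}^{-1}\alpha_i$ is positive, so $F_i$ kills the extremal vector of weight $-w_{\leq k}\varpi_{i_k}$, and $\partial_iD[k,k]=0$. Both sides of \eqref{eq:ker} are spanned by subsets of $\cB$, and both have the graded rank of $\CC[N^-/N^-_{\sI\setminus\sJ}]$, so they are equal.

\section{Lifting seeds from the open cell}\label{sec:lift}

In this section we construct the quantum seeds of $R_\sJ$. Let $\Phi=(X,\sB,\sL)$ be any seed of $\cN(w_\sJ)$. Define
\[
\deg f=\sum_{j\in\sJ}\eps_j(f)\varpi_j,\qquad d(a)=\sum_ka_k\deg X_k.
\]

\begin{lemma}\label{lem:mono}
If $f=\sum_ac_aX^a$ is a non-zero element of $\cN(w_\sJ)$ and $j\in\sJ$, then
\[
\eps_j(f)=\max\{d(a)_j:c_a\neq0\}.
\]
\end{lemma}

\begin{proof}
For $x\in\CC[N^-]$, let $\lead(x)\in\CC[N^-][t]$ be the leading term of $x(n\exp tF_j)$. We claim that the $\lead(x_k)$ are algebraically independent, for every classical cluster.

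Since $w_\sJ^{-1}\alpha_j<0$, some reduced word for $w_\sJ$ begins with $j$. For its initial cluster, $\lead(x_1)=t$, while for $k>1$ the term $\lead(x_k)$ is a power of $t$ times $D(-\varpi_{i_k},-s_jw_{\leq k}\varpi_{i_k})$. These minors form the initial cluster of $(i_2,\dots,i_\ell)$, so the claim holds for this seed. If it holds for some seed, then $\lead(x_k)\lead(x_k^*)$ is a non-zero polynomial in the other $\lead(x_l)$. Hence mutation does not change the field generated by the leading terms, and the claim follows.

Multiplying $f$ by a monomial, we may assume that all its exponents are non-negative. Let $s$ be the maximum in the statement. Let $f'$ be the sum of the terms attaining it, divided by the largest power of $q^{1/2}-1$ dividing all their coefficients. By the claim, the specialisation of $f'$ has $\eps_j=s$. Specialisation cannot increase $\eps_j$, so $\eps_j(f')=s$. All remaining terms of $f$ have $\eps_j<s$.
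\end{proof}

The ring $\cT(\Phi)[\Delta_j^{\pm1}:j\in\sJ]$ is a quantum torus, with normalised basis
\[
X^{(a,\lambda)}=q^{(\lambda,|X^a|)/2}X^a\Delta^\lambda.
\]
The \emph{lift} of a cluster variable $Z$ is $\widetilde Z=q^{(\deg Z,|Z|)/2}Z\Delta^{\deg Z}\in R_\sJ$. The $\widetilde X_k$ and the $\Delta_j$ also generate this torus, and their normalised monomials are
\begin{equation}\label{eq:change}
\widetilde X^{(a,\lambda)}=X^{(a,\lambda+d(a))}.
\end{equation}
Let $\widetilde\Phi$ consist of these generators, with the $\Delta_j$ frozen, their quasi-commutation matrix, and the matrix $\widetilde\sB$ with columns $(b_k,-d(b_k))$.

\begin{proposition}
The datum $\widetilde\Phi$ is a quantum seed, and $\mu_k(\widetilde\Phi)=\widetilde{\mu_k\Phi}$.
\end{proposition}

\begin{proof}
By \eqref{eq:change}, the monomial given by the $k$th column of $\widetilde\sB$ is $X^{b_k}$. It has weight zero, because $X_k^*$ is homogeneous. So it commutes with the $\Delta_j$, and quasi-commutes with $\widetilde X_l$ exactly as it does with $X_l$. This proves compatibility.

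Write \eqref{eq:exch} as $X_k^*=X^{a'}+X^{a''}$, so that $a''-a'=b_k$. By Lemma~\ref{lem:mono}, $\delta=\deg X_k^*$ is the coordinatewise maximum of $d(a')$ and $d(a'')$. The lift of $X_k^*$ is therefore
\[
X^{(a',\delta)}+X^{(a'',\delta)}=\widetilde X^{(a',[d(b_k)]_+)}+\widetilde X^{(a'',[-d(b_k)]_+)},
\]
which is the exchange relation of $\widetilde\Phi$. Finally, the upper block of $\mu_k(\widetilde\sB)$ is $\mu_k(\sB)$. Mutation preserves the condition that the monomials given by the columns have degree zero in the $\Delta_j$, and this condition determines the lower block.
\end{proof}

Thus the lifted seeds form a single mutation class. We denote its quantum cluster algebra and upper cluster algebra by $C_q(\sJ)$ and $\cU_q(\sJ)$. In simply-laced type, the specialised seeds are those of \cite[\S\S9--10]{GLS08}, after transposing $G$.

\begin{theorem}\label{thm:upper}
For every $\sJ$, we have $\cU_q(\sJ)=R_\sJ$.
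\end{theorem}

\begin{proof}
Both algebras are graded by $\lambda$. Let $f=\sum_ac_aX^a$. By \eqref{eq:change}, $f\Delta^\lambda$ lies in $\cT^+(\widetilde\Phi)$ if and only if $f\in\cT^+(\Phi)$ and $d(a)_j\leq\lambda_j$ whenever $c_a\neq0$ and $j\in\sJ$. By Theorem~\ref{thm:cell}(2) and Lemma~\ref{lem:mono}, this holds for all $\Phi$ if and only if $f\in\cN(w_\sJ)$ and $\eps_j(f)\leq\lambda_j$ for all $j\in\sJ$. By \eqref{eq:R} and \eqref{eq:ker}, this means that $f\Delta^\lambda\in R_\sJ$.
\end{proof}

\section{Cluster variables of fundamental degree}\label{sec:fund}

We first show that the property of being a cluster variable does not depend on which subalgebra $\cN(w)$ is used.

\begin{proposition}\label{prop:descent}
For every $w\in W$, we have $\cX(w)=\cX\cap\cN(w)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:cell}(3), we may argue with specialisations. Extend a reduced word $\mathbf i$ for $w$, of length $\ell$, to one for $w_0$. Let $E$ be the set of indices which are mutable for $\mathbf i$. For $k\in E$, the relation \eqref{eq:BFZ} is the same for both words and involves only $x_1,\dots,x_\ell$. So mutations in $E$ have the same effect in both algebras, and $\cX(w)\subseteq\cX$.

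Conversely, let $x\in\cX\cap\cN(w)$. By Theorem~\ref{thm:cell}(2), $x$ is a Laurent polynomial in $x_1,\dots,x_\ell$ whose denominator involves only indices in $E$. If $x$ is initial, it is therefore one of $x_1,\dots,x_\ell$. Otherwise, by Theorem~\ref{thm:CL}(1) and (2), some cluster contains $x$ and all the $x_k$ with $k\notin E$. By Theorem~\ref{thm:CL}(3), this cluster is reached by mutations in $E$.
\end{proof}

\begin{proposition}\label{prop:good}
If $j$ is admissible, then $\cB(\varpi_j)\subseteq\cX\cup\{1\}$.
\end{proposition}

\begin{proof}
First consider an extremal element $D(u\varpi_j,\varpi_j)\neq1$, for any $j$. Write $\varpi_j=-w_0\varpi_i$, and choose a reduced word for $w_0$ with $w_{\leq c}=uw_0$ for some $c$. Then $u\varpi_j=-w_{\leq c}\varpi_i$. This differs from $\varpi_j$, so the letter $i$ occurs after position $c$. If $a$ and $b$ are its first and last such occurrences, then $D(u\varpi_j,\varpi_j)=D[a,b]\in\cX$. This settles the minuscule case.

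For $j=1$ in type $B_n$, the only non-extremal element has weight $\alpha_1+\dots+\alpha_n$. This is one of the roots $\beta_k$ of $w_{\{1\}}$, all of which involve $\alpha_1$. So this weight space of $\cN(w_{\{1\}})$ is spanned by a root vector, which is a cluster variable.

For $j=3$ in type $C_3$, the open cell is the space of symmetric $3\times3$ matrices $z$. Up to scalars, $\cB(\varpi_3)$ specialises to the $14$ distinct minors of $z$. The principal minors are extremal and the entries are root vectors, which leaves the three non-principal $2\times2$ minors. Up to scalars, the word $(3,2,3,1,2,3)$ gives the cluster
\[
(x_1,\dots,x_6)=(z_{33},\ z_{23},\ z_{22}z_{33}-z_{23}^2,\ z_{13},\ z_{12}z_{23}-z_{13}z_{22},\ \det z).
\]
The scalars can be ignored, since divisibility forces the ratio of the two terms in each exchange relation. The first missing minor is $x_5$. The second is
\[
x_2^*=(x_1x_5+x_3x_4)/x_2=z_{12}z_{33}-z_{13}z_{23}.
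\]
For the third, put $y=z_{11}z_{22}-z_{12}^2$ and mutate the initial seed at $1,3,2,1,2$ in turn. The exchange relations are
\begin{gather*}
x_1z_{22}=x_2^2+x_3,\qquad x_3y=x_5^2+z_{22}x_6,\qquad x_2z_{12}=x_5+z_{22}x_4,\\
z_{22}z_{11}=z_{12}^2+y,\qquad z_{12}(z_{11}z_{23}-z_{12}z_{13})=z_{11}x_5+yx_4,
\end{gather*}
and the last one produces the required minor.
\end{proof}

For the converse we use the Poisson structure. Let $V$ be a non-trivial irreducible representation of $G$, and $Y\subset V$ the orbit of a highest weight vector. Choose root vectors $E_\alpha,F_\alpha$ in the Lie algebra with $(E_\alpha,F_\alpha)=1$. The quantum commutator induces the standard Poisson bracket on $\CC[\overline Y]$, which, up to a non-zero constant, is given by the bivector $\sum_{\alpha>0}E_\alpha\wedge F_\alpha$. The Hamiltonian vector field of $x\in V^*$ is thus
\begin{equation}\label{eq:ham}
H_x(p)=\sum_{\alpha>0}\bigl(x(E_\alpha p)\,F_\alpha p-x(F_\alpha p)\,E_\alpha p\bigr).
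\end{equation}
It is tangent to $Y$ and preserves $x$.

\begin{definition}
We call $x\in V^*$ \emph{tame} if every integral curve of $H_x$ in $Y\cap\{x=0\}$ is a polynomial function of time.
\end{definition}

\begin{lemma}\label{lem:tame}
If $Z\in\cB(\varpi_j)\cap\cX$, then the specialisation $x$ of $Z\Delta_j$ is tame.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:descent}, $x$ belongs to a cluster of $\CC[\overline Y]$, the specialisation of $R_{\{j\}}$. Since the quantum cluster quasi-commutes, every Laurent monomial in this cluster is an eigenvector of $x^{-1}H_x$. By Theorem~\ref{thm:upper}, any $y\in\CC[\overline Y]$ is a Laurent polynomial, so $P(x^{-1}H_x)y=0$ for some monic polynomial $P$, of degree $s$ say. Multiplying by $x^s$ gives $H_x^sy\in x\,\CC[\overline Y]$. Hence the $s$th derivative of $y$ vanishes along any integral curve on which $x=0$.
\end{proof}

\begin{remark}\label{rem:restrict}
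Let $\Sigma'\subseteq\Sigma$ satisfy $\Sigma'=\Sigma\cap\ZZ\Sigma'$, and give it the induced positive system. Under the corresponding semisimple subalgebra, an extremal vector of $V$ generates an irreducible module $V'$, whose highest weight orbit lies in $Y$. Suppose that the weights of $V'$ lie in $\ZZ\Sigma'$ and that $x$ has weight zero. For $p\in V'$, only the roots of $\Sigma'$ contribute to \eqref{eq:ham}. Hence, if $x$ is tame, so is $x|_{V'}$.
\end{remark}

\begin{theorem}\label{thm:fund}
We have $\cB(\varpi_j)\subseteq\cX\cup\{1\}$ if and only if $j$ is admissible.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:good}, it remains to show that the inclusion fails when $j$ is not admissible. By Proposition~\ref{prop:descent}, applied to $w_0^\sK$, the inclusion passes to any subdiagram $\sK$ containing $j$. Every non-admissible vertex lies in a subdiagram in which one of the following holds.
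\begin{enumerate}
\item[(a)] $\varpi_j$ is the highest root in type $B_n$ ($n\geq3$), $D_n$ ($n\geq4$), $E_n$, $F_4$ or $G_2$, or the highest short root in type $C_n$ ($n\geq3$) or $F_4$.
\item[(b)] $j=1$ in type $G_2$.
\item[(c)] $j=4$ in type $C_4$.
\end{enumerate}
Indeed, outside type $A$, a vertex with at least two neighbours is vertex $2$ of a subdiagram of type $B$, $C$ or $D$ as in (a). The non-admissible end vertices in type $E$ give the highest root of a subdiagram $E_6$, $E_7$ or $E_8$. The other non-admissible end vertices are those of $F_4$ and $G_2$, and vertex $n$ of $C_n$ for $n\geq4$. In each case, by Lemma~\ref{lem:tame}, it suffices to find a dual canonical basis vector $x\in V^*$ which is not tame, where $V$ has highest weight $\varpi_j$.

\emph{Case} (a). The zero weight space $V_0$ is the direct sum of the lines $F_iV_{\alpha_i}$, over the simple roots which are weights of $V$. Each $F_iV$ is spanned by canonical basis vectors, so each of these lines contains one. By inspection, there is a vertex $b$ with
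\[
\alpha_b\in W\varpi_j\quad\text{and}\quad\sum_{i\neq b}a_{ib}a_{bi}=3.
\]
It is the trivalent vertex, or the appropriate end of the multiple edge. Let $x$ be dual to the basis vector in $F_bV_{\alpha_b}$.

Let $w$ be the product of the reflections at the neighbours of $b$, and put $\alpha=\alpha_b$ and $\beta=w\alpha$. These are positive roots of equal length with $\langle\alpha^\vee,\beta\rangle=2-3=-1$, so they are the simple roots of a subsystem $\Sigma'$ of type $A_2$. Any other non-zero vector in $\ZZ\Sigma'$ has at least three times their squared length, so $\Sigma'=\Sigma\cap\ZZ\Sigma'$. Since $s_iv-v\in F_iV$ for all $v\in V_0$, the functional $x$ is non-zero on $F_\beta V_\beta=w(F_\alpha V_\alpha)$ as well as on $F_\alpha V_\alpha$.

The module $V'$ generated by $V_\alpha$ is the adjoint representation of $\mathfrak{sl}_3$, whose highest weight orbit consists of the traceless matrices $p$ of rank one. Write $x(p)=\sum_kh_kp_{kk}$, and put $c_{kl}=c_{lk}=h_k-h_l$ for $k\leq l$. We have just shown that $c=c_{12}$ and $c'=c_{23}$ are non-zero. Up to a constant, \eqref{eq:ham} becomes $H_x(p)=[p',p]$, where $p'_{kl}=c_{kl}p_{kl}$. As $p$ has rank one, this reads
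\[
\dot p_{kl}=p_{kl}\sum_s(c_{ks}-c_{sl})p_{ss}.
\]
So the diagonal entries are constant and $\dot p_{12}=-2c\,p_{11}p_{12}$. Start at the matrix whose three columns all equal $(c',-c-c',c)\tr$. Then $x=cp_{11}-c'p_{33}=0$ and $p_{12}(t)=c'e^{-2cc't}$. By Remark~\ref{rem:restrict}, $x$ is not tame.

\emph{Case} (b). Write vectors of $V$ as $(u,z,v)\in\CC^3\oplus\CC\oplus\CC^3$. The orbit $Y$ consists of the non-zero solutions of $z^2=u\cdot v$, and the basis vector of weight zero is $x=z$, up to a scalar. The long roots act through $\mathfrak{sl}_3$ and do not contribute to \eqref{eq:ham}. The root vectors of the short roots $\epsilon_i$ and $-\epsilon_i$ send $(u,z,v)$ to
\[
(2ze_i,\ v_i,\ e_i\times u)\qquad\text{and}\qquad(-e_i\times v,\ u_i,\ 2ze_i),
\]
respectively. The positive short roots are $\epsilon_1,\epsilon_2,-\epsilon_3$. On $z=0$, the flow is therefore, up to a constant,
\[
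\dot u=2v_3(-v_2,v_1,0),\qquad\dot v=2u_3(-u_2,u_1,0).
\]
It has the solution $u=(\cos2t,-\sin2t,1)$, $v=(-\cos2t,\sin2t,1)$, which lies in $Y$. So $x$ is not tame.

\emph{Case} (c). Let $\Sigma'$ have simple roots $\alpha_1,\alpha_2,\alpha_3$, and let $V'$ be generated by the extremal vector of weight $\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4$. The dual of $V'$ is the degree two part of $\CC[\Gr_{2,4}]$. Both $V_0$ and $V_0'$ have dimension two, so they coincide. In Pl\"ucker coordinates, $V_0^*$ has basis $u_1=p_{12}p_{34}$, $u_2=p_{14}p_{23}$, and $p_{13}p_{24}=u_1+u_2$. The quasi-commutation rules for quantum minors \cite{LZ} give
\[
\{u_1,u_2\}=0,\qquad\{u_1,p_{13}\}=0,\qquad\{u_2,p_{13}\}=-2u_2p_{13}.
\]
If $x=c_1u_1+c_2u_2$ with $c_1c_2\neq0$, there is a point where $x=0$ and $u_2p_{13}\neq0$. Along the flow from that point, $p_{13}^2$ is a non-constant exponential. So a tame $x\in V_0^*$ lies in $\CC u_1\cup\CC u_2$.

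The element $w=s_3s_4$ sends $\alpha_1,\alpha_2,\alpha_3$ to positive roots. Applying the same argument to $w\Sigma'$ and $wV'$, we find that $x$ also lies in $\CC wu_1\cup\CC wu_2$. Now $s_4$ acts trivially on $V_0$, because $\alpha_4$ is not a weight of $V$, while $s_3$ swaps the indices $3$ and $4$. So these two lines are $\CC u_1$ and $\CC(u_1+u_2)$. Thus every tame vector in $V_0^*$ is a multiple of $u_1$, and one of the two basis vectors is not tame.
\end{proof}

\section{The quantum cluster algebra of a flag variety}\label{sec:iso}

We can now compare $C_q(\sJ)$ with $R_\sJ$.

\begin{theorem}\label{thm:flag}
Let $\sS\subseteq\sJ\subseteq\sI$ and $\sK=\sI\setminus\sS$. Then
\[
C_q(\sJ)[\Delta_s^{-1}:s\in\sS]=R_\sJ[\Delta_s^{-1}:s\in\sS]
\]
if and only if every $j\in\sJ\setminus\sS$ is admissible in $\sK$. The same criterion holds over $\CC(q^{1/2})$ and for the classical algebras.
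\end{theorem}

\begin{proof}
Denote the two sides by $C\subseteq R$. By \eqref{eq:R}, $R$ is spanned by the $f\Delta^\lambda$ with $\lambda\in\sum_{j\in\sJ}\ZZ\varpi_j$ and $\eps_i(f)\leq\lambda_i$ for all $i\in\sK$.

Suppose that the condition holds, and take such an element. Extend a reduced word for $w_\sS$ to one for $w_0$. The additional roots are those supported on $\sK$. So, by Theorem~\ref{thm:cell}(1), we can write uniquely
\[
f=\sum_au_ag_a,\qquad g_a\in\cN_\sK,
\]
where the $u_a$ are the ordered monomials in the root vectors of $\cN(w_\sS)$. By \eqref{eq:ker} and Proposition~\ref{prop:descent}, these root vectors lie in $\cX(w_\sJ)$ and their degrees are supported on $\sS$. Hence $u_a\in C$.

For $i\in\sK$, equations \eqref{eq:leib} and \eqref{eq:ker} give $\partial_i^sf=\sum_au_a\partial_i^sg_a$, so $\eps_i(g_a)\leq\lambda_i$. Thus $g_a\Delta^{\lambda'}\in R(\lambda')$, where $\lambda'=\sum_{j\in\sJ\setminus\sS}\lambda_j\varpi_j$. By \eqref{eq:gen}, this element is a linear combination of products of elements $Z\Delta_j$, with $j\in\sJ\setminus\sS$ and $Z\in\cB(\varpi_j)$. For weight reasons, only $Z\in\cN_\sK$ are needed. By Theorem~\ref{thm:fund} for the diagram $\sK$, and Proposition~\ref{prop:descent}, each such $Z\neq1$ lies in $\cX(w_\sJ)$. It has degree $\varpi_j$, so $Z\Delta_j\in C_q(\sJ)$. Therefore $f\Delta^\lambda\in C$, and $C=R$. This equality persists under extension of scalars and specialisation.

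Now suppose that $j\in\sJ\setminus\sS$ is not admissible in $\sK$. Since $C$ is graded by weight and by $\lambda$, the space $C\cap\cN_\sK\Delta_j$ is spanned by products $Z_1\cdots Z_r\Delta_j$, where
\[
Z_a\in\cX\cap\cN_\sK\quad\text{and}\quad\sum_a\eps_i(Z_a)\leq\delta_{ij}\text{ for all }i\in\sK.
\]
Each $Z_a$ has $\eps_i(Z_a)>0$ for some $i\in\sK$, so $r\leq1$. By Theorem~\ref{thm:fund} and Proposition~\ref{prop:descent}, these products form a proper subset of the basis $(\cB(\varpi_j)\cap\cN_\sK)\Delta_j$ of $R\cap\cN_\sK\Delta_j$. So $C\neq R$. The same spanning set and basis serve over $\CC(q^{1/2})$ and after specialisation.
\end{proof}

\begin{remark}\label{rem:Gr}
Take $G=SL_n$ and $\sJ=\{m\}$. Then $R_\sJ$ is the quantum Grassmannian $\bA[\Gr_{m,n}]$, generated over $\bA$ by the quantum minors $\Delta_I$. These are exactly the lifts of the $D(u\varpi_m,\varpi_m)$, together with $\Delta_m$. Indeed, the two normalising factors cancel, because $(\beta,\beta)=2(\varpi_m,\beta)$ for $\beta=\varpi_m-u\varpi_m$. By \cite[\S10.3]{GLS08}, the classical cluster structure is Scott's. So every maximal non-crossing set $\cS$ gives a seed with cluster $\{\Delta_I:I\in\cS\}$, which is the seed $\Phi_\cS$ of \cite{JKS2}. We obtain
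\[
C_q(\Phi_\cS)=\cU_q(\Phi_\cS)=\bA[\Gr_{m,n}].
\]
\end{remark}

\section{The Grassmannian cluster category}\label{sec:cm}

Fix $1<m<n-1$, and let $A$ be the skew group algebra of $\CC[[x,y]]/(x^m-y^{n-m})$ by the cyclic group of order $n$, as in \cite{JKS1}. It has centre $Z=\CC[[xy]]$. The category $\CM(A)$ is Frobenius and stably 2-Calabi--Yau. Its rank one modules $M_I$ are indexed by $m$-subsets $I$, and $\Ext^1(M_I,M_{I'})=0$ exactly when $I$ and $I'$ are non-crossing.

All cluster tilting objects $T=\bigoplus_{i=1}^\cn T_i$ are taken to be basic, with $T_i$ projective for $i>\cm$. The matrix $\sB(T)$ is read off from the exchange sequences
\begin{equation}\label{eq:seqs}
0\to T_k\to T_k'\to T_k^*\to0,\qquad0\to T_k^*\to T_k''\to T_k\to0,
\end{equation}
where $T_k'$ and $T_k''$ have multiplicity vectors $[-b_k]_+$ and $[b_k]_+$. Following \cite{JKS2}, let $\kappa(M,M')$ be the codimension of $\Hom_A(M,M')$ in $\Hom_Z(eM,eM')$, where $e$ is the idempotent at vertex $0$. The matrix $\sL(T)$ has entries $\kappa(T_j,T_i)-\kappa(T_i,T_j)$. By \cite[Thm.~1.1]{JKS2}, these matrices define a quantum seed $\Phi_T$, and $\Phi_{\mu_kT}=\mu_k\Phi_T$.

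Fix a maximal non-crossing set $\cS$ and put $T^0=\bigoplus_{I\in\cS}M_I$. Then $\Phi_{T^0}=\Phi_\cS$ by \cite{JKS2}. We write $\sB=\sB(T^0)$ and $\sL=\sL(T^0)$.

Every $M\in\CM(A)$ has a resolution $0\to T''\to T'\to M\to0$ in $\add T$, and its \emph{index} is $\ind_TM=[T']-[T'']\in\ZZ^\cn$. We put $g(M)=\ind_{T^0}M$. For any $T$, the vectors $g_i=g(T_i)$ form a basis of $\ZZ^\cn$, by \cite{DK}, and $g_i=e_i$ for $i>\cm$. The \emph{chamber} of $T$ is
\[
C_T=\sum_{i\leq\cm}\RR_{>0}\,g_i+\sum_{i>\cm}\RR\,g_i.
\]

The cluster character $\Psi_M\in\CC[\Gr_{m,n}]$ of \cite[\S9]{JKS1} has degree $\rk M$, and $\Psi_{M_I}$ is the Pl\"ucker coordinate with label $I$. It is the homogenisation of the character of Geiss--Leclerc--Schr\"oer, along an exact functor which preserves $\Ext^1$. So it inherits the following properties.
\begin{enumerate}
\item[(C1)] \cite{GLS07} We have $\Psi_M\Psi_{M'}=\Psi_{M\oplus M'}$. If $\Ext^1(M,M')\neq0$, this is a linear combination of characters of middle terms of non-split extensions between $M$ and $M'$, in either direction. For \eqref{eq:seqs}, we have $\Psi_{T_k}\Psi_{T_k^*}=\Psi_{T_k'}+\Psi_{T_k''}$.
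\item[(C2)] \cite[Thm.~4]{GLS12} If $T$ is reachable, then, for all $M$,
\[
\Psi_M=\Psi_T^{\ind_TM}\sum_{d\in\NN^\cm}\chi\bigl(\Gr_d\Ext^1(T,M)\bigr)\,\Psi_T^{\sB(T)d}.
\]
Here $\Psi_T^a=\prod_i\Psi_{T_i}^{a_i}$, and $\Gr_d$ is the variety of submodules of dimension vector $d$ over the stable endomorphism algebra of $T$.
\end{enumerate}
We also use the fact that $T^1=A\oplus\Omega^{-1}T^0$ is reachable \cite[\S13]{GLS11}. The chambers $C_{T^0}$ and $C_{T^1}$ are the regions where the first $\cm$ coordinates are all positive and all negative, respectively.

For the rest of the paper, $T$ is an arbitrary cluster tilting object.

\begin{lemma}\label{lem:L}
The entries of $\sL(T)$ are $g_i\tr\sL g_j$. Hence $X_i\mapsto X^{g_i}$ identifies $\cT(\Phi_T)$ with $\cT=\cT(\Phi_{T^0})$, preserving the normalised bases.
\end{lemma}

\begin{proof}
The functor $\Hom_Z(e-,e-)$ is exact in each variable. By the Snake Lemma, $\kappa(M,-)$ is therefore additive on any short exact sequence on which $\Hom_A(M,-)$ is exact, and similarly for $\kappa(-,M)$. Apply $\kappa(-,T_j)$ to the $\add T^0$-resolution of $T_i$, using $\Ext^1(T_i,T_j)=0$. Then apply $\kappa(T^0_a,-)$ to the resolution of $T_j$, using the rigidity of $T^0$. This gives
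\[
\kappa(T_i,T_j)=\sum_{a,b}(g_i)_a(g_j)_b\,\kappa(T^0_a,T^0_b),
\]
and the result follows by skew-symmetrising.
\end{proof}

Let $F=\underline{\Hom}(T^0,-)$, so that $\Ext^1(T^0,M)=F(M[1])$. We regard $\ZZ^\cm$ as the span of the first $\cm$ coordinates in $\ZZ^\cn$.

\begin{lemma}\label{lem:sign}
Let $\xi\in C_T$, and let $Y$ be a non-zero $\underline{\End}(T^0)$-module of dimension vector $d$. If $Y$ is a submodule of some $F(T_l[1])$, then $\xi\cdot d<0$. If $Y$ is a quotient of some $FT_l$, then $\xi\cdot d>0$.
\end{lemma}

\begin{proof}
The $\add T^0$-resolution of $M$ gives a projective presentation $FT''\to FT'$ of $FM$. By the 2-Calabi--Yau property, its image under the Nakayama functor has kernel $F(M[1])$. Hence
\[
g(M)\cdot d=\dim\Hom(FM,Y)-\dim\Hom(Y,F(M[1])).
\]
The functor $F$ is full \cite{KR}, so $\Hom(FT,F(T[1]))=0$. In the first case we deduce that $g_i\cdot d\leq0$ for all $i$, with strict inequality for $i=l$. In the second case the inequalities are reversed. Finally, $g_i\cdot d=0$ for $i>\cm$.
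\end{proof}

By (C2) for $T^0$, the $\Psi_{T_i}$ have lowest terms $x^{g_i}$, so they are algebraically independent. Together with $\sB(T)$ they form a classical seed, whose mutations follow those of $T$. Let $\cU(T)$ be its upper cluster algebra. The second half of the next proof is the factoriality argument of \cite{GLSf}.

\begin{proposition}\label{prop:classical}
Every $\Psi_M$ is a Laurent polynomial in the $\Psi_{T_i}$, whose denominator involves only those $i$ with $\Ext^1(T_i,M)\neq0$. Furthermore, $\cU(T)=\CC[\Gr_{m,n}]$.
\end{proposition}

\begin{proof}
We use induction on $\dim\Ext^1(T,M)$. If this is zero, then $M\in\add T$. Otherwise, choose $i$ with $\Ext^1(T_i,M)\neq0$. Let $E$ be a non-split extension between $T_i$ and $M$, in either direction. The long exact sequences and the 2-Calabi--Yau property give $\dim\Ext^1(T_l,E)\leq\dim\Ext^1(T_l,M)$ for all $l$, with strict inequality for $l=i$. The first statement now follows by applying (C1) to $\Psi_{T_i}\Psi_M$. Taking $M=M_I$ and varying $T$, we get $\CC[\Gr_{m,n}]\subseteq\cU(T)$.

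For $k\leq\cm$, any factor of $\Psi_{T_k}$ in $\CC[\Gr_{m,n}]$ is therefore a scalar times a Laurent monomial in the mutable $\Psi_{T_l}$. No exponent can be negative, because $\Psi_{T_l}$ is not a unit in the Laurent ring of $\mu_lT$. So $\Psi_{T_k}$ is prime in the factorial ring $\CC[\Gr_{m,n}]$, and the same holds for $\Psi_{T_k^*}$. Write $u\in\cU(T)$ as a reduced fraction. Its expansion in $T$ shows that only the primes $\Psi_{T_k}$ can divide the denominator. Its expansion in $\mu_kT$ excludes $\Psi_{T_k}$. Hence $u\in\CC[\Gr_{m,n}]$.
\end{proof}

\section{Quantising an arbitrary cluster tilting object}\label{sec:anyT}

We may have no sequence of mutations from $T^0$ to $T$, so we use a path in the scattering diagram instead. Let $\widehat\cT$ be the completion of $\cT$ with respect to the monomials $X^{\sB d}$, for $d\in\NN^\cm$. The quantum cluster scattering diagram of $(\sB,\sL)$ is a collection of \emph{walls} in $\RR^\cn$. Each wall is a cone in a hyperplane $d^\perp$, with $d\in\NN^\cm$ primitive. We need the following properties, due to Davison and Mandel \cite[Thms.~1.1, 1.2 and \S2]{DM} and, classically, to Gross, Hacking, Keel and Kontsevich \cite{GHKK}. An element of $\widehat\cT$ is \emph{positive} if its coefficients in the basis $X^a$ lie in $\NN[q^{\pm1/2}]$.

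\begin{enumerate}
\item[(S1)] Crossing $d^\perp$ at a general point defines a continuous $\bA$-algebra automorphism of $\widehat\cT$. It multiplies each $X^a$ by a power series in $X^{\sB d}$ with constant term $1$, and fixes $X^a$ if $a\in d^\perp$. If $a$ lies on the side where the crossing starts, then the image of $X^a$ is positive, and its coefficients are invariant under $q^{1/2}\mapsto q^{-1/2}$.
\item[(S2)] To any finite order, only finitely many walls act non-trivially. The composite $\fp_{\xi',\xi}$ of the crossings along a general path from $\xi$ to $\xi'$ depends only on the end points.
\item[(S3)] Let $\xi^0\in C_{T^0}$. If $T$ is reachable and $\xi\in C_T$, then $\fp_{\xi^0,\xi}(X^{g_i})$ is the quantum cluster variable of $T_i$. For any general $\xi\in\RR^\cn$, the map $\fp_{\xi,\xi^0}$ sends every cluster variable of $C_q(\Phi_{T^0})$ to a positive element.
\end{enumerate}

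The next lemma is modelled on the comparison of cluster and stability scattering diagrams \cite{Na,Br,Mou,Q2}, and uses the same unique factorisation principle.

\begin{lemma}\label{lem:chart}
For any $T$ and any general $\xi\in C_T$, the specialisation of $\fp_{\xi^0,\xi}$ sends $x^{g_i}$ to $\Psi_{T_i}$, for all $i$.
\end{lemma}

\begin{proof}
Throughout this proof we specialise. Let $\Gamma_\pm$ be the group of continuous automorphisms of the form
\[
x^a\mapsto x^a\Bigl(1+\sum_{\pm\xi\cdot d>0}c_{a,d}\,x^{\sB d}\Bigr).
\]
Clearly $\Gamma_+\cap\Gamma_-=1$. By (C2) and Lemma~\ref{lem:sign}, the assignment $x^{g_i}\mapsto\Psi_{T_i}$ defines an element $\theta\in\Gamma_-$.

Choose a general vector $\rho$ with large positive coordinates, and take $\xi^0=\xi+\rho\in C_{T^0}$ and $\xi^1=\xi-\rho\in C_{T^1}$. We claim that $\theta'=\fp_{\xi^1,\xi^0}\theta$ lies in $\Gamma_+$. By (S3), $\fp_{\xi^1,\xi^0}$ sends $\Psi_{T^1}^a$ to $x^{\mathsf Ga}$, where $\mathsf G$ has columns $g(T_l^1)$. The mutable block of $\mathsf G$ is $-1$, so the $c$-matrix of $T^1$ is also $-1$, and $\mathsf G\,\sB(T^1)=-\sB$ (see \cite{FZ4,NZ}). Since $\Ext^1(T^1,T_i)=FT_i$, formula (C2) for $T^1$ gives
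\[
\theta'(x^{g_i})=x^h\sum_d\chi\bigl(\Gr_{\mathbf{dim}\,FT_i-d}FT_i\bigr)\,x^{\sB d}
\]
for some $h$. Comparing lowest terms, $h=g_i$. Only dimension vectors $d$ of quotients of $FT_i$ occur, so the claim follows from Lemma~\ref{lem:sign}.

We now have two factorisations
\[
\theta\,\theta'^{-1}=\fp_{\xi^0,\xi^1}=\fp_{\xi^0,\xi}\,\fp_{\xi,\xi^1}.
\]
If the segment from $\xi$ to $\xi+\rho$ meets $d^\perp$, then $\xi\cdot d<0$. Hence $\fp_{\xi^0,\xi}\in\Gamma_-$, and likewise $\fp_{\xi,\xi^1}\in\Gamma_+$. Since $\Gamma_+\cap\Gamma_-=1$, we conclude that $\theta=\fp_{\xi^0,\xi}$.
\end{proof}

\begin{lemma}\label{lem:wall}
The automorphism $\iota_T=\fp_{\xi,\xi^0}$ does not depend on the general point $\xi\in C_T$. If $T^*=\mu_kT$, then $\phi=\iota_T\iota_{T^*}^{-1}$ fixes $X^{g_i}$ for $i\neq k$, and
\begin{equation}\label{eq:phi}
\phi\bigl(X^{g(T_k^*)}\bigr)=X^{g(T_k')-g_k}+X^{g(T_k'')-g_k}.
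\end{equation}
\end{lemma}

\begin{proof}
We work to an arbitrary finite order. By Lemma~\ref{lem:chart}, any crossing inside $C_T$ specialises to the identity. A positive element has the same support as its specialisation. So, by (S1), the crossing fixes $X^a$ for all $a$ in an open half-space, and is therefore trivial. This proves the first statement.

By Lemma~\ref{lem:chart} and (C1), equation \eqref{eq:phi} holds after specialisation. Since $\phi$ preserves lowest terms, $g(T_k^*)$ is one of the two exponents on the right. Thus $C_T$ and $C_{T^*}$ lie on opposite sides of a common facet, whose span contains the $g_i$ with $i\neq k$. By the first statement, $\phi$ is a single crossing of this facet, starting on the side of $g(T_k^*)$. By (S1), it fixes these $X^{g_i}$, and the coefficients of $\phi(X^{g(T_k^*)})$ are positive and invariant. Such a coefficient equals $0$ or $1$ whenever its specialisation does, which proves \eqref{eq:phi}.
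\end{proof}

\begin{theorem}\label{thm:anyT}
For every cluster tilting object $T$ in $\CM(A)$, the map $\iota_T$ restricts to an isomorphism
\[
\bA[\Gr_{m,n}]\longrightarrow\cU_q(\Phi_T),
\]
under which the variable $X_i$ of $\Phi_T$ corresponds to an element of degree $\rk T_i$ specialising to $\Psi_{T_i}$. Furthermore, $C_q(\Phi_T)=\cU_q(\Phi_T)$ if and only if $T$ is reachable.
\end{theorem}

\begin{proof}
Write $R=\bA[\Gr_{m,n}]$ and $R'=\iota_T(R)$, and identify $\cT(\Phi_T)$ with $\cT$ by Lemma~\ref{lem:L}. Each $\iota_T(\Delta_I)$ is positive, by (S3). By Lemma~\ref{lem:chart}, its specialisation is the expansion of $\Psi_{M_I}$ given by Proposition~\ref{prop:classical}. So it has the same finite support as that expansion, and lies in $\cT^+(\Phi_T)$. Hence $R'\subseteq\cT^+(\Phi_T)$.

This holds for every $T$. Moreover, \eqref{eq:phi} is the exchange relation \eqref{eq:exch} of $\Phi_T$. So, for $f\in R$, the Laurent polynomials $\iota_{T^*}(f)$ and $\iota_T(f)=\phi(\iota_{T^*}f)$ are identified by quantum mutation, as one sees by clearing the denominator $X_k^*$. It follows that $R'\subseteq\cU_q(\Phi_T)$.

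Next we show that $\cT/R'$ is torsion free over $\bA$. Suppose that $cu=\iota_T(f)$, with $u\in\cT$, $f\in R$ and $0\neq c\in\bA$. Then $f=c\,\iota_T^{-1}(u)$, so $c$ divides every coefficient of $f$. Since $R=\cU_q(\Phi_{T^0})$ by Remark~\ref{rem:Gr}, Lemma~\ref{lem:sat} gives $f/c\in R$. Hence $u\in R'$.

Grade $\cT$ by rank. The monomials $X^{\sB d}$ have degree zero, so $\iota_T$ is homogeneous. The exchange relations are homogeneous too, so $\cU_q(\Phi_T)$ is graded. Let $u\in\cU_q(\Phi_T)$ have degree $s$. By Proposition~\ref{prop:classical}, its specialisation lies in the $\CC$-span of the specialisation of $R'_s$. As it has integer coefficients, it lies in the $\QQ$-span. So, for some integer $c\neq0$,
\[
cu\in R'_s+(q^{1/2}-1)u',
\]
where $u'\in\cT$ has degree $s$. By Lemma~\ref{lem:sat}, $u'$ again lies in $\cU_q(\Phi_T)$. Iterating, we find that the image of $u$ in $(\cT/R'_s)\otimes\QQ$ is divisible by every power of $q^{1/2}-1$. This module is the direct sum of a free module and a finitely generated torsion free module over the principal ideal domain $\QQ[q^{\pm1/2}]$, so it is free. Hence the image of $u$ is zero, and $u\in R'$ by torsion freeness. This proves the isomorphism. The statement about $X_i$ follows from Lemma~\ref{lem:chart}.

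If $T$ is reachable, then $C_q(\Phi_T)=\cU_q(\Phi_T)$ by Remark~\ref{rem:Gr}. Conversely, suppose that equality holds. All cluster variables have positive degree, so those of degree one span the degree one part. They specialise to characters of rank one modules. Hence every $\Psi_{M_I}$ is a cluster variable in the mutation class of $T$. For $I,I'\in\cS$, Proposition~\ref{prop:classical} and Theorem~\ref{thm:CL}(1) show that $\Psi_{M_I}$ and $\Psi_{M_{I'}}$ lie in a common cluster of this class. By Theorem~\ref{thm:CL}(2), $\{\Psi_{M_I}:I\in\cS\}$ is such a cluster. The corresponding cluster tilting object has rank one summands with these characters, so it is $T^0$.
\end{proof}

In particular, for any $T$, the characters $\Psi_{T_i}$ have quantisations $X_i\in\bA[\Gr_{m,n}]$ which satisfy
\[
q^{\kappa(T_i,T_j)}X_iX_j=q^{\kappa(T_j,T_i)}X_jX_i
\]
and remain in $\bA[\Gr_{m,n}]$ under all mutations. We have not shown that the resulting cluster variables generate $\bA[\Gr_{m,n}]$ for every $T$. By Theorem~\ref{thm:anyT}, that statement is equivalent to the reachability conjecture for $\CM(A)$.

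\end{document}
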